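\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}

\begin{document}
\title{Infinitely many bound states for Choquard equations with potential wells of arbitrary shape and decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper is devoted to the problem
\[
 \begin{cases}
 -\ep^2\Delta u+V(x)u=\ep^{-\alpha}(I_\alpha*F(u))f(u), & x\in\R^N;\\
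 u\in H^1(\R^N),
 \end{cases}
\]
where $N\ge3$, $(N-4)^+<\alpha<N$, $f=F'$ and $V(x)\le V_\infty=\lim_{|y|\to\infty}V(y)$. For the Choquard--Pekar nonlinearity $F(t)=t^2$, and for a class of even analytic nonlinearities, we show that every smooth well $V\ge0$ with bounded derivatives carries infinitely many solutions, for every $\ep>0$. No symmetry, monotonicity, smallness or rate of decay is imposed on $V_\infty-V$. In fact every symmetric mountain pass level is a critical value, although the Palais--Smale condition fails at an unbounded set of levels. Compactness is replaced by a one-sided \L ojasiewicz inequality, which remains valid near all critical points at infinity.
\end{abstract}

\section{Introduction}

We are interested in the number of solutions of the nonlinear Choquard equation
\begin{equation}\label{KE}
 \begin{cases}
 -\ep^2\Delta u+V(x)u=\ep^{-\alpha}(I_\alpha*F(u))f(u), & x\in\R^N;\\
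 u\in H^1(\R^N).
 \end{cases}
\end{equation}
Here $\ep>0$, $N\ge3$, $\max\{0,N-4\}<\alpha<N$, $I_\alpha(x)=A_\alpha|x|^{\alpha-N}$ is the Riesz potential, with $A_\alpha>0$, and $F(t)=\int_0^tf(\tau)\mathrm{d}\tau$. The range of $\alpha$ is the one in which $F(t)=t^2$ is subcritical. Our basic assumptions read as follows:
\begin{itemize}
\item[(V1)] $V\in\mathcal{C}(\R^N,[0,\infty))$ and $V_\infty:=\lim_{|x|\to\infty}V(x)\in(0,\infty)$;
\item[(V2)] either $V\le V_\infty$ on $\R^N$, or $\lim_{|x|\to\infty}e^{b|x|}[V_\infty-V(x)]=+\infty$ for every $b>0$;
\item[(F1)] $F$ is real analytic on $\R$, $F\ge0$ and $F\not\equiv0$;
\item[(F2)] $|f'(t)|\le C_0(1+|t|^{p-2})$ on $\R$, for some $C_0>0$ and $2<p<(N+\alpha)/(N-2)$;
\item[(F3)] $F$ is even.
\end{itemize}
The weak solutions of \eqref{KE} are the critical points of
\begin{equation}\label{Ie}
 \I^\ep(u)=\frac12\int_{\R^N}\left[\ep^2|\nabla u|^2+V(x)u^2\right]\dx-\ep^{-\alpha}\D(u),
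 \qquad \D(u)=\frac12\int_{\R^N}(I_\alpha*F(u))F(u)\dx.
\end{equation}
The model case is the Choquard--Pekar, or Schr\"odinger--Newton, equation
\begin{equation}\label{CP}
 -\Delta u+V(x)u=(I_2*u^2)u,\qquad u\in H^1(\R^3).
\end{equation}
We refer to \cite{MSg} for its physical background.

Ground states are well understood. For constant $V$ they were found by Lieb \cite{Li} for \eqref{CP}, and by Moroz--Van Schaftingen \cite{MS} for nonlinearities of Berestycki--Lions type. Tang--Chen \cite{TC} extended the latter result to wells $V\le V_\infty$, under conditions on $\nabla V(x)\cdot x$, and to the semiclassical regime.

The second half of the Berestycki--Lions theory \cite{BL} concerns infinitely many bound states. For Choquard equations these were obtained in the radial setting by Lions \cite{Lio} and Cingolani--Gallo--Tanaka \cite{CGT}, and for periodic potentials by Ackermann \cite{Ac}; see \cite{CCS,CS} for multiplicity under other symmetries. Much less is known without symmetry, even for the local equation
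\begin{equation}\label{NLS}
 -\Delta u+V(x)u=|u|^{r-2}u,\qquad u\in H^1(\R^N).
\end{equation}
For wells, the fundamental result is due to Cerami--Devillanova--Solimini \cite{CDS}. They found infinitely many solutions of \eqref{NLS} when
\begin{equation}\label{CDS}
 \lim_{|x|\to\infty}e^{b|x|}\frac{\partial V}{\partial|x|}=+\infty\quad\forall\,b>0,
 \qquad |\nabla V|\le C\frac{\partial V}{\partial|x|}\quad\text{for large }|x|.
\end{equation}
These conditions give a sign to a local Poho\v zaev identity, which keeps approximate solutions from escaping to infinity. A result in this direction for Choquard equations can be found in \cite{LLM}. Condition \eqref{CDS} excludes every well which decays exponentially, has compact support or oscillates. Without monotonicity, Clapp--Weth \cite{CW} obtained a finite number of solutions of \eqref{NLS}, of the order of $N/2$. The constructions of infinitely many positive solutions in \cite{CPS,DWY,MP,WY26} concern potentials which approach $V_\infty$ slowly from above.

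It is therefore natural to ask whether being a well is already enough for infinitely many bound states. The obstacle is the limit problem
\begin{equation}\label{LP}
 -\Delta u+V_\infty u=(I_\alpha*F(u))f(u),\qquad u\in H^1(\R^N).
\end{equation}
The Palais--Smale condition for $\I^1$ fails whenever the level is the sum of a critical value of $\I^1$ and of energies of nontrivial solutions of \eqref{LP}. For powers, the positive solution of \eqref{LP} has recently been shown to be unique and nondegenerate \cite{FLZ}. At high energy, however, the sign-changing solutions enter as well. They are not classified and may be degenerate, so one cannot hope to place minimax values between the bad levels.

In the first part of this paper, we give an affirmative answer for \eqref{KE}. The only additional requirement on $V$ is a weak form of regularity of $W:=\max\{V_\infty-V,0\}$:
\begin{itemize}
\item[(V3)] there is $L>0$, and for each $\eta\in(0,1)$ there is $c_\eta\in(0,1)$, such that whenever $W(x)>0$, the ball $B_L(x)$ contains a ball of radius $c_\eta W(x)^\eta$ on which $W\ge c_\eta W(x)^{1+\eta}$.
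\end{itemize}
This only rules out thinner and thinner needles going off to infinity; see Remark \ref{remV}. To bound Palais--Smale sequences, we first use the condition
\begin{itemize}
\item[(F4)] $tf(t)\ge\mu F(t)$ on $\R$, for some $\mu>1$.
\end{itemize}
Let $\mathbb{D}^k$ be the closed unit ball of $\R^k$. The symmetric mountain pass levels are
\begin{gather*}
 c_k^\ep:=\inf_{g\in\Gamma_k^\ep}\max_{\mathbb{D}^k}\I^\ep\circ g,\\
 \Gamma_k^\ep:=\left\{g\in\mathcal{C}(\mathbb{D}^k,H^1(\R^N)):g\text{ is odd and }\I^\ep\circ g<0\text{ on }\partial\mathbb{D}^k\right\}.
\end{gather*}

\begin{theorem}\label{thm1}
Let {\rm(V1)--(V3)} and {\rm(F1)--(F4)} be satisfied. Then for every $\ep>0$ and every $k\in\N$, problem \eqref{KE} has a solution $u_k$ with $\I^\ep(u_k)=c_k^\ep>0$. Moreover $c_k^\ep\to\infty$ as $k\to\infty$.
\end{theorem}

\begin{corollary}\label{cor}
Let $V$ satisfy {\rm(V1)} and $V\le V_\infty$. Suppose that, outside some ball, $V$ is smooth and each of its derivatives is bounded. Then \eqref{CP} has a sequence of solutions whose energies tend to infinity.
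\end{corollary}

Condition (F4) can be dropped under a Poho\v zaev type condition of the kind used in \cite{TC}:
\begin{itemize}
\item[(V4)] $V\in\mathcal{C}^1(\R^N)$, $\nabla V(x)\cdot x$ is bounded, and $\nabla V(x)\cdot x\le\theta\alpha V(x)$ on $\R^N$ for some $\theta\in(0,1)$.
\end{itemize}

\begin{theorem}\label{thm2}
Let {\rm(V1)--(V4)} and {\rm(F1)--(F3)} be satisfied. Then the conclusions of Theorem \ref{thm1} hold.
\end{theorem}

\begin{remark}\label{remV}
The property in (V3) is automatic for $x$ in a bounded set. Indeed, $B_R\cap\{W>0\}$ is covered by finitely many balls $B_{L/2}(x_i)$ with $W(x_i)>0$, and $W$ is continuous. Hence, under (V1) and (V2), condition (V3) holds as soon as one of the following is true outside some ball.
\begin{enumerate}[i)]
\item $V$ is smooth and each of its derivatives is bounded. Let $\omega=\sup_{B_1(x)}W$. By interpolation, $|\nabla W|\le C_\eta\omega^{1-\eta}$ on $B_1(x)$, so $W\ge\omega/2$ on a ball of radius $c_\eta\omega^\eta$ inside $B_1(x)$.
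\item $|\nabla V|\le C(V_\infty-V)$. Then $W\ge e^{-C}W(x)$ on $B_1(x)$.
\item $|\nabla V|\le C\,\partial V/\partial|x|$. Then $W\ge W(x)$ on a ball of fixed radius centred at $x-x/(2|x|)$.
\end{enumerate}
Thus Theorem \ref{thm1} covers the potentials satisfying (V1) and \eqref{CDS}. It also covers all continuous wells with compact support, and potentials such as
\[
 V(x)=1-e^{-|x|^2}\sin^2\varphi(x),\qquad V(x)=1-\frac{\sin^2\varphi(x)}{\log(e+|x|^2)},
\]
where $\varphi$ is any smooth function with bounded derivatives.
\end{remark}

\begin{remark}
Conditions (F1)--(F4) hold for $F(t)=t^2$ and for $F(t)=(1+t^2)^{r/2}-1$ with $1<r<(N+\alpha)/(N-2)$. If $N=3$ and $\alpha>1$, they hold for $t^4$ and $t^2+t^4$. Theorem \ref{thm2} also applies to $\log(1+t^2)$ and $\sin^2t$. Analyticity is essential to our proof, so that the powers $|t|^r$ with $r\notin2\N$ are not covered. We do not know whether (V3) can be removed.
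\end{remark}

In the second part, we state the inequality on which these results rest. It requires no symmetry of $F$.

\begin{theorem}\label{thm3}
Let {\rm(V1)--(V3)}, {\rm(F1)} and {\rm(F2)} be satisfied. Then for all $\ep,c,M>0$ there are $\sigma,\delta\in(0,1)$ such that
\begin{equation}\label{LS}
 \|u\|\le M,\quad 0<\I^\ep(u)-c<\delta\qquad\Longrightarrow\qquad
 \I^\ep(u)-c\le\|(\I^\ep)'(u)\|^{1+\sigma}.
\end{equation}
\end{theorem}

\begin{remark}
In contrast with the \L ojasiewicz--Simon inequality \cite{Lo,Si}, the function $u$ in \eqref{LS} need not be close to a critical point, or to any compact set.

The inequality is necessarily one-sided. Let $\ep=1$, and let $U\neq0$ solve \eqref{LP} with energy $m$. The sum of two copies of $U$ at distance $d$, placed far from the well, has energy below $2m$ by an amount of order $d^{\alpha-N}$, while its gradient is $O(d^{\alpha-N})$.

The sign condition (V2) cannot be omitted either. For $V(x)=1+(1+|x|^2)^{-1/2}$, the translates of $U$ violate \eqref{LS} with $c=m$. Thus our method does not apply to potentials lying above $V_\infty$, for which we refer to \cite{BaL,MPS}.
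\end{remark}

Inequality \eqref{LS} forces a descending flow to reach the level $c$ in finite time, so nothing can escape to infinity on the way. This is all that a minimax argument needs. To prove \eqref{LS}, we split an almost critical function into finitely many bumps and proceed in three steps.

i). Near a solution $U$ of \eqref{LP} we construct a finite-dimensional analytic family of approximate solutions. We show that its members decay at the exact rate $e^{-\sqrt{V_\infty}|x|}$ in all directions, in an averaged sense, and that they vanish to a uniformly bounded order (Lemma \ref{tails}). Since $U$ may change sign, no lower barrier is available. We use complex rotations instead.

ii). For a single bump far from the origin, the well lowers the energy by some amount $h\ge0$. By i), it changes the reduced gradient by at most $h^{1-o(1)}$. After the finite-dimensional \L ojasiewicz inequality is applied, this error is absorbed by the gain $h$ (Lemma \ref{one}). The direction of the force exerted by $V$ is never used, which is why no monotonicity is needed.

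iii). For several bumps at distance $d$, the Riesz attraction lowers the energy by a multiple of $d^{\alpha-N}$ and changes the gradient by $O(d^{\alpha-N})$. The error is absorbed in the same way.

The fact that the Riesz attraction can restore compactness was exploited by Ghimenti--Van Schaftingen \cite{GV} for least energy nodal solutions. Gradient inequalities near bubbling configurations are known in geometric analysis; see Topping \cite{To} and Malchiodi--Rupflin--Sharp \cite{MRS}. For Theorem \ref{thm2} we add the scaling variable of Jeanjean \cite{Je}, as in \cite{HIT,HT}.

Replace $u(x)$ by $u(\ep x/\sqrt{V_\infty})$, $V(x)$ by $V(\ep x/\sqrt{V_\infty})/V_\infty$, and $F$ by $V_\infty^{-(2+\alpha)/4}F$. This preserves all our assumptions and multiplies the functional by a positive constant. Constants in \eqref{LS} can be absorbed by decreasing $\sigma$ and $\delta$. So from now on
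\[
 \ep=1,\qquad V_\infty=1,
\]
and we omit the superscript $\ep$. The following notation will be used.

\medskip
$\spadesuit$ $\|\cdot\|$ is the usual norm of $H^1(\R^N)$ or of its dual, $\|\cdot\|_r$ is the norm of $L^r(\R^N)$, and $(\cdot,\cdot)_2$ is the inner product of $L^2(\R^N)$;

$\spadesuit$ $s=N-\alpha\in(0,4)$, $q=2N/(N+\alpha)$ and $q'=2N/(N-\alpha)$;

$\spadesuit$ $\Phi_u=I_\alpha*F(u)$ and $Q(u)=\int_{\R^N}(|\nabla u|^2+Vu^2)\dx$;

$\spadesuit$ $\I^\infty(u)=\frac12\|u\|^2-\D(u)$ is the functional of \eqref{LP};

$\spadesuit$ $C$ and $C_\eta$ are positive constants which may change from line to line.

\medskip
Section 2 contains the preliminaries and Step i). Theorem \ref{thm3} is proved in Section 3, and Theorems \ref{thm1} and \ref{thm2} in Section 4.

\section{Approximate solutions and their tails}

We begin with some standard facts. By (V1) and the Sobolev inequality, there is $\kappa\in(0,1]$ such that
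\begin{equation}\label{kappa}
 Q(u)\ge\kappa\|u\|^2,\qquad\forall\,u\in H^1(\R^N).
\end{equation}
By (F1) we have $f(0)=0$, so (F2) gives
\begin{equation}\label{growth}
 F(t)+|tf(t)|\le C(t^2+|t|^p),\qquad\text{where }\ 2<2q<pq<2^*.
\end{equation}
Hence $u\mapsto F(u)$ is of class $\mathcal{C}^2$ from $H^1(\R^N)$ to $L^q(\R^N)$. By the Hardy--Littlewood--Sobolev inequality, convolution with $I_\alpha$ is bounded from $L^q$ to $L^{q'}$. It follows that $\D$ is of class $\mathcal{C}^2$, that $\D'$ is weakly sequentially continuous, and that
\[
 \D''(u)[z,z]=\int_{\R^N}\left(I_\alpha*(f(u)z)\right)f(u)z\dx+\int_{\R^N}\Phi_uf'(u)z^2\dx
\]
is bounded on bounded sets. By Rellich's theorem, $\D''(u)[z_n,z_n]\to0$ whenever $z_n\rightharpoonup0$.

Since the growth is subcritical, the usual bootstrap shows that the critical points of $\I$ and $\I^\infty$ belong to
\[
 X:=W^{2,2}(\R^N)\cap W^{2,2N}(\R^N).
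\]
In particular they are of class $\mathcal{C}^1$ and vanish at infinity. Finally, $F>0$ on a punctured neighbourhood of $0$ by (F1), so that
\begin{equation}\label{charge}
 \int_{\R^N}F(u)\dx>0,\qquad\forall\,u\in X\setminus\{0\}.
\end{equation}

\begin{lemma}\label{split}
Let {\rm(V1)}, {\rm(F1)} and {\rm(F2)} be satisfied. Let $\{u_n\}$ be bounded in $H^1(\R^N)$, with $\I(u_n)\to c>0$ and $\I'(u_n)\to0$. Then, along a subsequence,
\[
 \Big\|u_n-\sum_{j=1}^lU^j(\cdot-y_n^j)\Big\|\to0,\qquad|y_n^i-y_n^j|\to\infty\quad(i\ne j),
\]
for some $l\ge1$, $U^j\ne0$ and $y_n^j\in\R^N$. For each $j$, one of the following holds:
\begin{enumerate}[\rm(a)]
\item $y_n^j\equiv0$ and $\I'(U^j)=0$;
\item $|y_n^j|\to\infty$ and $(\I^\infty)'(U^j)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We recall the standard argument. Subtract from $u_n$ its weak limit, which is a critical point of $\I$, and call the remainder $r_n$. Suppose $r_n\not\to0$ in $L^{2q}\cap L^{pq}$. By Lions' lemma \cite[Lemma 1.21]{Wi}, $r_n(\cdot+y_n)\rightharpoonup U\ne0$ for some $y_n$, along a subsequence. The points $y_n$ diverge from $0$ and from all centres found earlier. Hence $u_n(\cdot+y_n)\rightharpoonup U$ and $(\I^\infty)'(U)=0$. Subtract $U(\cdot-y_n)$ from $r_n$ and repeat.

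Each step lowers $\|r_n\|^2$ by $\|U\|^2+o(1)$, and $\|U\|$ is bounded away from zero by \eqref{growth}. So the process stops, with $r_n\to0$ in $L^{2q}\cap L^{pq}$. Then $\D'(u_n)r_n\to0$. Since $r_n(\cdot+y_n^j)\rightharpoonup0$ for every $j$, we get $Q(r_n)=\I'(u_n)r_n+o(1)\to0$. We discard the first weak limit if it is zero. Then $l\ge1$ because $c>0$.
\end{proof}

\begin{lemma}\label{red}
Let {\rm(V1)}, {\rm(F1)} and {\rm(F2)} be satisfied. Let $(\bar V,\bar\I)$ be either $(V,\I)$ or $(1,\I^\infty)$, and let $U\ne0$ be a critical point of $\bar\I$. Then there are $\Lambda,\varrho>0$ and a finite-dimensional rotation invariant space $E\subset\mathcal{C}_c^\infty(\R^N)$, with $L^2$-orthogonal projection $\Pi$, such that the following statements hold.
\begin{enumerate}[\rm(i)]
\item $\D''(u)[z,z]\le\frac\kappa2\|z\|^2+\Lambda\|\Pi z\|_2^2$ for all $z\in H^1(\R^N)$ and $\|u-U\|\le\varrho$.
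\item There is a holomorphic map $\Psi$ from a neighbourhood of $\xi_0:=\Pi U$ in $E\otimes\C$ to $X\otimes\C$, real for real $\xi$, with $\Psi(\xi_0)=U$, such that $\psi=\Psi(\xi)$ is the only solution near $U$ of
\begin{equation}\label{Psi}
 -\Delta\psi+\bar V\psi-\Phi_\psi f(\psi)=\Lambda(\xi-\Pi\psi).
\end{equation}
\item Put $\gamma(\xi)=\bar\I(\Psi(\xi))+\frac\Lambda2\|\xi-\Pi\Psi(\xi)\|_2^2$. There is $\sigma\in(0,1]$ such that, for $\xi\in E$ near $\xi_0$,
\[
 |\gamma(\xi)-\bar\I(U)|\le C\|\xi-\Pi\Psi(\xi)\|_2^{1+\sigma}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Fix a radial $\chi\in\mathcal{C}_c^\infty(\R^N)$ which equals $1$ near $0$. Let $E_j$ be spanned by the functions $\chi(x/i)x^\beta$ with $1\le i\le j$ and $|\beta|\le j$, and let $\Pi_j$ be the corresponding projection. These spaces increase, they are rotation invariant, and their union is dense in $L^2$. For some $j$ we have
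\[
 \D''(U)[z,z]\le\frac\kappa4\|z\|^2+j\|\Pi_jz\|_2^2,\qquad\forall\,z\in H^1(\R^N).
\]
Otherwise there would be unit vectors $z_j$ with $\|\Pi_jz_j\|_2\to0$, hence $z_j\rightharpoonup0$, and with $\D''(U)[z_j,z_j]\ge\kappa/4$. This is impossible. Now (i) follows from the continuity of $\D''$.

(ii). Let $Y=L^2\cap L^{2N}$. Write $F(t)=t^2F_0(t)$ and $f(t)=tf_0(t)$, where $F_0$ and $f_0$ are holomorphic near the segment $[-\|U\|_\infty,\|U\|_\infty]$. We have $X\subset L^2\cap L^\infty$ and $I_\alpha\in L^1+L^\infty$. Hence $\psi\mapsto\Phi_\psi f(\psi)$ is holomorphic from a neighbourhood of $U$ in $X\otimes\C$ to $Y\otimes\C$.

Since $\bar V-1$, $\Phi_U$ and $U$ vanish at infinity, the linearization $\bar\I''(U)+\Lambda\Pi$ is a compact perturbation of the isomorphism $-\Delta+1:X\to Y$. It is injective by (i) and \eqref{kappa}, and is therefore invertible. The holomorphic inverse function theorem gives (ii).

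(iii). The function $\gamma$ is real analytic, $\gamma(\xi_0)=\bar\I(U)$, and \eqref{Psi} gives $\nabla\gamma(\xi)=\Lambda(\xi-\Pi\Psi(\xi))$. So (iii) is the classical gradient inequality of \L ojasiewicz \cite{Lo} in the finite-dimensional space $E$.
\end{proof}

We need the following special case of a theorem of Froese--Herbst.

\begin{proposition}[{\cite{FH}}]\label{FH}
Let $G\in\mathcal{C}^1(\R^N,\R)$, and suppose that $G(x)\to0$ and $\nabla G(x)\cdot x\to0$ as $|x|\to\infty$. If $U\in H^2(\R^N)\setminus\{0\}$ solves $-\Delta U+U=GU$, then $e^{b|x|}U\notin L^2(\R^N)$ for every $b>1$.
\end{proposition}

The next lemma turns this global information into a lower bound on every ball, uniformly for the family $\Psi$.

\begin{lemma}\label{tails}
In Lemma \ref{red}, let $\bar\I=\I^\infty$. Then there are $K>0$ and a neighbourhood $\mathcal{O}$ of $\xi_0$ in $E$ with the following property. For every $\eta\in(0,1)$ there is $C_\eta$ such that
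\begin{gather}
 |\Psi(\xi)(x)|+|(\Psi'(\xi)\hat\xi)(x)|\le C_\eta e^{-(1-\eta)|x|},\label{up}\\
 \int_{B_\rho(x)}\Psi(\xi)^2\ge C_\eta^{-1}\rho^Ke^{-(2+\eta)|x|}\label{low}
\end{gather}
for all $\xi\in\mathcal{O}$, $x\in\R^N$, $\rho\in(0,1]$ and $\hat\xi\in E$ with $\|\hat\xi\|_2=1$.
\end{lemma}

\begin{proof}
\emph{Step 1. Rough upper bounds.} Fix a closed complex ball $\mathcal{B}$ centred at $\xi_0$ in the domain of $\Psi$. All estimates in this step are uniform for $\xi\in\mathcal{B}$. Put $\psi=\Psi(\xi)$ and $G_\xi=\Phi_\psi f_0(\psi)$. Since $\Psi(\mathcal{B})$ is compact in $X\otimes\C$, both $\psi$ and $G_\xi$ tend to $0$ uniformly at infinity. Outside a ball containing the supports of the elements of $E$, equation \eqref{Psi} and Kato's inequality give
\begin{equation}\label{ext}
 \Delta\psi=(1-G_\xi)\psi,\qquad\Delta|\psi|\ge(1-\operatorname{Re}G_\xi)|\psi|.
\end{equation}
By the maximum principle, $|\psi|\le C_\eta e^{-(1-\eta)|x|}$.

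The kernel $I_\alpha$ is the sum of an integrable function and a smooth function with bounded derivatives. So a bootstrap in \eqref{Psi} shows that all derivatives of $\psi$ and $G_\xi$ are bounded. Interior estimates for \eqref{ext} then yield
\begin{equation}\label{der}
 |\partial^\beta\psi(x)|\le C_{\eta,\beta}e^{-(1-\eta)|x|}\qquad\text{for every multi-index }\beta.
\end{equation}
Cauchy's estimate in $\xi$ gives \eqref{up} on a smaller ball. Since $F(\psi)$ decays exponentially,
\begin{equation}\label{G}
 G_\xi(x)=A(\xi)|x|^{-s}+O(|x|^{-s-1}),\qquad A(\xi):=A_\alpha f'(0)\int_{\R^N}F(\Psi(\xi))\dx.
\end{equation}
Likewise $\nabla G_\xi(x)=O(|x|^{-s-1})$, because $\nabla(F(\psi))$ has integral zero.

\emph{Step 2. Complex rotations.} For a real skew-symmetric matrix $T$, the operator $L_T=(Tx)\cdot\nabla$ maps $E$ into itself, and $\xi\circ e^T=\exp(L_T)\xi$. Thus $\xi_T:=\exp(L_T)\xi$ is defined for all complex skew-symmetric $T$ and is holomorphic in $T$. Choose a real neighbourhood $\mathcal{O}$ of $\xi_0$ and $\tau>0$ so that $\xi_T\in\mathcal{B}$ for $\xi\in\mathcal{O}$ and $|T|\le\tau$. Equation \eqref{Psi} is rotation equivariant. So, if $\mathcal{O}$ and $\tau$ are small, local uniqueness gives
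\begin{equation}\label{rot}
 \Psi(\xi_T)(x)=\Psi(\xi)(e^Tx)\qquad\text{for real }T,\ |T|\le\tau.
\end{equation}
Hence $A(\xi_T)=A(\xi)\in\R$ for real $T$, and then also for complex $T$ by analytic continuation.

Let $r_1$ be large. For $\xi\in\mathcal{O}$ and $r=|x|\ge r_1$, define
\[
 \lambda(r)=(1-A(\xi)r^{-s})^{1/2}\in[1/2,2],\qquad
 w(r)=r^{-(N-1)/2}\exp\Big(-\int_{r_1}^r\lambda\Big).
\]
Fix $0<b<\min\{s,1\}$ and put $\bar w=w\exp(-r^{-b})$. By \eqref{G}, for large $r$,
\[
 \frac{\Delta\bar w}{\bar w}=\lambda^2-2b\lambda r^{-1-b}+O(r^{-1-s}+r^{-2})\le1-\operatorname{Re}G_{\xi_T}.
\]
Comparison with \eqref{ext} gives the sharp bound
\begin{equation}\label{sharp}
 |\Psi(\xi_T)(x)|\le Cw(|x|),\qquad\xi\in\mathcal{O},\quad|T|\le\tau,\quad|x|\ge r_1.
\end{equation}

Let $\|\cdot\|_S$ be the norm of $L^2(S^{N-1})$. Define functions $a(r)$ on the sphere by
\[
 a(r)(\omega)=\frac{\Psi(\xi)(r\omega)}{C_*w(r)},
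\]
where $C_*$ is chosen, independently of $\xi$, so that $\|a(r)\|_S\le e^{-1}$. By \eqref{rot} and \eqref{sharp},
\begin{equation}\label{hol}
 T\mapsto a(r)(e^T\omega)\ \text{ extends holomorphically to }|T|<\tau,
\end{equation}
with a bound independent of $\xi$, $r$ and $\omega$.

Cauchy's estimates give $\|L_{ij}^na(r)\|_S\le C^nn!$ for $n\ge1$, where $L_{ij}=x_i\partial_j-x_j\partial_i$. These operators are skew-adjoint, so $\|L_{ij}^2a\|_S\le\|a\|_S^{1-1/n}\|L_{ij}^{2n}a\|_S^{1/n}$. Since the spherical Laplacian is $\Delta_S=\sum_{i<j}L_{ij}^2$, we obtain
\begin{equation}\label{interp}
 \|\Delta_Sa(r)\|_S\le Cn^2\|a(r)\|_S^{1-1/n},\qquad\forall\,n\ge1.
\end{equation}

\emph{Step 3. The functions $a(r)$ stay away from zero.} In polar coordinates, \eqref{ext} becomes
\[
 a''-2\lambda a'=\mathcal{R}:=\Big(1-G_\xi-\lambda^2+\lambda'+\frac{(N-1)(N-3)}{4r^2}\Big)a-\frac{\Delta_Sa}{r^2}.
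\]
By \eqref{der}, $a'$ grows more slowly than any exponential. Therefore
\begin{equation}\label{ap}
 a'(r)=-\int_r^\infty\exp\Big(-2\int_r^t\lambda\Big)\mathcal{R}(t)\,\mathrm{d}t.
\end{equation}
Put $m(r)=\sup_{t\ge r}\|a(t)\|_S$, and put $\ell(r)=-\log m(r)\ge1$ wherever $m(r)>0$. Taking $n=\lceil\ell(r)\rceil$ in \eqref{interp}, we get $\|\Delta_Sa(t)\|_S\le C\ell(r)^2m(r)$ for $t\ge r$. Hence \eqref{G} and \eqref{ap} yield
\begin{equation}\label{ap2}
 \|a'(r)\|_S\le C_1\left[r^{-1-s}+r^{-2}\ell(r)^2\right]m(r),
\end{equation}
with $C_1$ independent of $\xi\in\mathcal{O}$. For $r<r'$ we have $0\le m(r)-m(r')\le\int_r^{r'}\|a'\|_S$. So $\ell$ is locally Lipschitz where it is defined, and
\begin{equation}\label{ell}
 \ell'\le C_1(r^{-1-s}+r^{-2}\ell^2)\qquad\text{a.e.}
\end{equation}

Let $\delta_0=1/(16C_1)$. For $\xi=\xi_0$ there are arbitrarily large $r_0$ with
\begin{equation}\label{r0}
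 \|a(r_0)\|_S>e^{-\delta_0r_0}.
\end{equation}
Otherwise, since $\lambda\to1$, we would have $e^{(1+\delta_0/2)|x|}U\in L^2$, contrary to Proposition \ref{FH}. Fix such an $r_0$ with $C_1r_0^{-s}/s\le\delta_0r_0/4$, and shrink $\mathcal{O}$ so that \eqref{r0} holds for all $\xi\in\mathcal{O}$. As long as $\ell\le2\delta_0r_0$ on $[r_0,r]$, inequality \eqref{ell} gives
\[
 \ell(r)\le\delta_0r_0+\tfrac14\delta_0r_0+4C_1\delta_0^2r_0=\tfrac32\delta_0r_0.
\]
By continuity, $m(r)\ge e^{-2\delta_0r_0}=:2m_0$ for all $r\ge r_0$. By \eqref{ap2}, $\int_r^\infty\|a'\|_S\to0$ uniformly in $\xi$. Thus there is $r_2$ such that
\begin{equation}\label{m0}
 \|a(r)\|_S\ge m(r)-\int_r^\infty\|a'\|_S\ge m_0,\qquad r\ge r_2,\quad\xi\in\mathcal{O}.
\end{equation}

\emph{Step 4. The order of vanishing is bounded.} We claim that, for some $n\in\N$,
\begin{equation}\label{jetS}
 \sum_{j=0}^n|\nabla_S^ja(r)(\omega)|\ge\frac1n,\qquad r\ge r_2,\quad\xi\in\mathcal{O},\quad\omega\in S^{N-1}.
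\end{equation}
If not, choose for each $n$ a function $a_n$ and a point $\omega_n$ violating \eqref{jetS}. By \eqref{hol} and Montel's theorem, a subsequence of $a_n$ converges smoothly to a real analytic function on $S^{N-1}$. This function vanishes to infinite order at a limit point of the $\omega_n$, so it is zero. This contradicts \eqref{m0}.

Since $w(r)=e^{-r+o(r)}$ uniformly in $\xi$, it follows from \eqref{jetS} that
\begin{equation}\label{jet}
 \sum_{|\beta|\le n}|\partial^\beta\Psi(\xi)(x)|\ge C_\eta^{-1}e^{-(1+\eta)|x|}
\end{equation}
for $|x|\ge r_2$. Next, $|\Delta U|\le C|U|$, so by the strong unique continuation theorem \cite{Ar}, $U$ has no zero of infinite order. By \eqref{der} and interpolation, $\Psi(\xi)\to U$ smoothly as $\xi\to\xi_0$. As $\overline{B_{r_2}}$ is compact, we may increase $n$ and shrink $\mathcal{O}$ so that \eqref{jet} holds on all of $\R^N$. Neither $n$ nor $\mathcal{O}$ depends on $\eta$.

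Finally, expand $\Psi(\xi)$ at $x$ to order $n$. By \eqref{der}, \eqref{jet} and the equivalence of norms on polynomials of degree at most $n$,
\[
 \|\Psi(\xi)\|_{L^2(B_t(x))}\ge t^{n+N/2}\left[C_\eta^{-1}e^{-(1+\eta)|x|}-C_\eta te^{-(1-\eta)|x|}\right],\qquad0<t\le1,
\]
with $C_\eta\ge1$. Take $t=\rho e^{-2\eta|x|}/(2C_\eta^2)\le\rho$. We obtain \eqref{low} with $K=2n+N$ and with $2(K+1)\eta$ in place of $\eta$. Since $\eta$ is arbitrary, the proof is complete.
\end{proof}

\section{The one-sided gradient inequality for \eqref{KE}}

The goal of this section is Theorem \ref{thm3}. For $y\in\R^N$, we write $P_y(x)=1-V(x+y)$. The first lemma is the only place where (V2) and (V3) are used.

\begin{lemma}\label{weight}
Let {\rm(V1)--(V3)}, {\rm(F1)} and {\rm(F2)} be satisfied, let $\Psi$ and $\mathcal{O}$ be as in Lemma \ref{tails}, and let $\vartheta\in(0,1)$. Then there are $C,R>0$ with the following property. If $|y|\ge R$, $\xi\in\mathcal{O}$, $\|\hat\xi\|_2=1$ and
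\[
 \psi=\Psi(\xi),\qquad\phi=\Psi'(\xi)\hat\xi,\qquad h=\int_{\R^N}|P_y|\psi^2\dx,
\]
then
\begin{equation}\label{hh}
 \int_{\R^N}P_y\psi^2\dx\ge\frac h2,\qquad\int_{\R^N}|P_y|\phi^2\dx\le Ch^\vartheta.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\eta\in(0,1)$ so small that
\[
 \vartheta[1+(K+1)\eta]\le1,\qquad\vartheta(2+\eta)<2(1-\eta).
\]
Let $P_y^+(x)=W(x+y)>0$. Integrating only over the ball provided by (V3), and using \eqref{low}, we find
\[
 h\ge C^{-1}P_y^+(x)^{1+(K+1)\eta}e^{-(2+\eta)|x|}.
\]
Since $P_y^+\le1$, this gives
\[
 P_y^+(x)\le Ch^\vartheta e^{\vartheta(2+\eta)|x|},\qquad\forall\,x\in\R^N.
\]
By \eqref{up}, $\int P_y^+\phi^2\le Ch^\vartheta$. If $V\le1$ everywhere, the lemma is proved.

In the second case of (V2), $(1-V)^-$ is bounded and has compact support. So \eqref{up} gives $\int P_y^-(\psi^2+\phi^2)\le Ce^{-|y|}$. On the other hand, by (V2) and \eqref{low},
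\[
 h\ge\inf_{B_1(y)}W\int_{B_1(0)}\psi^2\dx\ge e^{-|y|/2}
\]
for large $|y|$. Hence $\int P_y^-(\psi^2+\phi^2)\le h/4$ for large $|y|$. As $h$ is bounded, \eqref{hh} follows.
\end{proof}

\begin{lemma}\label{one}
Let {\rm(V1)--(V3)}, {\rm(F1)} and {\rm(F2)} be satisfied. Let $U\ne0$ and $\{y_n\}$ be as in {\rm(a)} or {\rm(b)} of Lemma \ref{split}, and let $\bar\I=\I$ or $\bar\I=\I^\infty$, respectively. If $v_n(\cdot+y_n)\to U$ in $H^1(\R^N)$, then there are $C>0$ and $\sigma\in(0,1]$ such that, for large $n$,
\[
 \I(v_n)-\bar\I(U)\le C\|\I'(v_n)\|^{1+\sigma}.
\]
\end{lemma}

\begin{proof}
Let $E,\Lambda,\Psi,\gamma,\sigma$ be given by Lemma \ref{red}, and fix $\vartheta\in(0,1)$ with
\begin{equation}\label{theta}
 (1+\vartheta)(1+\sigma)>2.
\end{equation}
Let $P=0$ in case (a) and $P=P_{y_n}$ in case (b). Omitting the index $n$, we put
\[
 J(u)=\I(u(\cdot-y_n))=\bar\I(u)-\frac12\int_{\R^N}Pu^2\dx,\qquad v=v_n(\cdot+y_n),\qquad\nu=\|J'(v)\|,
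\]
\[
 \xi=\Pi v,\qquad\psi=\Psi(\xi),\qquad z=v-\psi,\qquad h=\int_{\R^N}|P|\psi^2\dx.
\]
Then $\xi-\Pi\psi=\Pi z$. As $n\to\infty$ we have $\xi\to\xi_0$, and $\nu$, $\|z\|$, $h$ tend to $0$. For large $n$, \eqref{hh} holds with $P$ in place of $P_y$; in case (a) this is trivial.

By \eqref{kappa} and Lemma \ref{red} (i), the functional $\tilde J(u)=J(u)+\frac\Lambda2\|\xi-\Pi u\|_2^2$ satisfies $\tilde J''\ge\kappa/2$ on the ball $\|u-U\|\le\varrho$. Moreover,
\[
 \tilde J(v)=J(v),\quad\tilde J'(v)=J'(v),\quad
 \tilde J(\psi)=\gamma(\xi)-\frac12\int_{\R^N}P\psi^2\dx,\quad\tilde J'(\psi)=-P\psi.
\]
Strong convexity gives $\frac\kappa2\|z\|^2\le(\tilde J'(v)-\tilde J'(\psi))z$, and therefore
\begin{equation}\label{z}
 \|z\|\le C(\nu+h^{1/2}).
\end{equation}
It also gives $\tilde J(\psi)\ge J(v)-\nu\|z\|+\frac\kappa4\|z\|^2$. With \eqref{hh}, this yields
\begin{equation}\label{en}
 J(v)\le\gamma(\xi)-\frac h4+\frac{\nu^2}\kappa.
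\end{equation}

We now show that $\Pi z$ is much smaller than \eqref{z} suggests. Let $\hat\xi\in E$, $\|\hat\xi\|_2=1$ and $\phi=\Psi'(\xi)\hat\xi$. Equation \eqref{Psi} and its derivative in $\xi$ read
\[
 \bar\I'(\psi)=\Lambda\Pi z,\qquad\bar\I''(\psi)\phi+\Lambda\Pi\phi=\Lambda\hat\xi.
\]
Testing the second identity with $z$, we obtain
\begin{equation}\label{test}
 \Lambda(\hat\xi,z)_2=\bar\I'(\psi)\phi+\bar\I''(\psi)[z,\phi]
 =J'(v)\phi+\int_{\R^N}Pv\phi\dx+\mathcal{E},
\end{equation}
where
\begin{align*}
 \mathcal{E}&=\D'(v)\phi-\D'(\psi)\phi-\D''(\psi)[z,\phi]\\
 &=\int_{\R^N}\left(I_\alpha*[F(v)-F(\psi)-f(\psi)z]\right)f(\psi)\phi\dx
 +\int_{\R^N}(\Phi_v-\Phi_\psi)[f(v)-f(\psi)]\phi\dx\\
 &\quad+\int_{\R^N}\Phi_\psi[f(v)-f(\psi)-f'(\psi)z]\phi\dx.
\end{align*}
The first two integrals are $O(\|z\|^2)$ by (F2) and the Hardy--Littlewood--Sobolev inequality. In the third, $\psi$, $\phi$ and $\Phi_\psi$ are uniformly bounded, so the integrand is bounded by $C(z^2+|z|^p)$. Hence $|\mathcal{E}|\le C\|z\|^2\le C(\nu^2+h)$.

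Furthermore, by \eqref{hh} and \eqref{z},
\[
 \Big|\int_{\R^N}Pv\phi\dx\Big|\le\Big(\int_{\R^N}|P|v^2\dx\Big)^{1/2}\Big(\int_{\R^N}|P|\phi^2\dx\Big)^{1/2}
 \le C(\nu+h^{1/2})h^{\vartheta/2}.
\]
Taking the supremum over $\hat\xi$ in \eqref{test}, we arrive at
\[
 \|\Pi z\|_2\le C(\nu+h^{(1+\vartheta)/2}).
\]
Now \eqref{en} and Lemma \ref{red} (iii) give
\[
 J(v)-\bar\I(U)\le C\nu^{1+\sigma}+Ch^{(1+\vartheta)(1+\sigma)/2}-\frac h4.
\]
By \eqref{theta}, the sum of the last two terms is nonpositive for large $n$.
\end{proof}

\begin{lemma}\label{many}
Let {\rm(V1)}, {\rm(F1)} and {\rm(F2)} be satisfied, and let $\{u_n\}$ be as in Lemma \ref{split}, with $l\ge2$. Put $d_n=\min_{i\ne j}|y_n^i-y_n^j|$ and $\tau_n=\|\I'(u_n)\|+d_n^{-s}$. Then there are $v_n^j$ with $v_n^j(\cdot+y_n^j)\to U^j$ in $H^1(\R^N)$ such that, for large $n$,
\begin{gather}
 \|\I'(v_n^j)\|\le C\tau_n,\label{gj}\\
 -C\tau_n\le\I(u_n)-\sum_{j=1}^l\I(v_n^j)\le C\tau_n^2-C^{-1}d_n^{-s}.\label{ej}
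\end{gather}
\end{lemma}

\begin{proof}
We omit the index $n$ and put $\nu=\|\I'(u)\|$ and $\Omega_t=\R^N\setminus\bigcup_jB_{td}(y^j)$. Approximating each $U^j$ by compactly supported functions, we see that $F(u)-\sum_jF(U^j(\cdot-y^j))\to0$ in $L^q$. Hence
\begin{equation}\label{small}
 \|\Phi_u\|_{L^{q'}(\Omega_t)}\to0\qquad\text{for each fixed }t>0.
\end{equation}

For $i=1,\dots,4$, choose smooth $\zeta_i:\R^N\to[0,1]$ with $|\nabla\zeta_i|\le C/d$, equal to $1$ on $\Omega_{2^{i-7}}$ and to $0$ outside $\Omega_{2^{i-8}}$. Then
\[
 Q(\zeta_iu)=\I'(u)(\zeta_i^2u)+\|u\nabla\zeta_i\|_2^2+\int_{\R^N}\Phi_uf(u)u\zeta_i^2\dx.
\]
By \eqref{growth}, \eqref{small} and H\"older's inequality, the last term is $o(1)\|\zeta_iu\|^2$. Thus
\[
 \|\zeta_iu\|\le C(\nu+d^{-1}\|\zeta_{i-1}u\|),\qquad\text{with }\zeta_0=1.
\]
Since $s<4$, iteration gives $\|\zeta_4u\|\le C(\nu+d^{-4})\le C\tau$.

Let $\chi\in\mathcal{C}_c^\infty(B_{1/4})$ equal $1$ on $B_{1/8}$. Put $v^j=\chi((\cdot-y^j)/d)u$ and $v=\sum_jv^j$. Then $v^j(\cdot+y^j)\to U^j$. The function $u-v$ is supported where $\zeta_4=1$, so $\|u-v\|\le C\tau$. As $\I''$ is bounded on bounded sets,
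\begin{equation}\label{uv}
 \|\I'(v)\|\le C\tau,\qquad|\I(u)-\I(v)|\le C\tau^2.
\end{equation}

The supports of the $v^j$ are at distance at least $d/2$ from each other, and $\|F(v^j)\|_1\le C$. So $0\le\Phi_{v^i}\le Cd^{-s}$ on the support of $v^j$ when $i\ne j$. With $\chi_j=\chi((\cdot-y^j)/(2d))$, we have for every $\varphi\in H^1(\R^N)$
\[
 \I'(v^j)\varphi=\I'(v)(\chi_j\varphi)+\sum_{i\ne j}\int_{\R^N}\Phi_{v^i}f(v^j)\varphi\dx.
\]
This proves \eqref{gj}. Finally,
\[
 \I(v)=\sum_j\I(v^j)-\sum_{i<j}\int_{\R^N}\Phi_{v^i}F(v^j)\dx.
\]
Each of the last integrals lies in $[0,Cd^{-s}]$. For a pair with $|y^i-y^j|=d$, it is at least
\[
 A_\alpha(2d)^{-s}\|F(v^i)\|_1\|F(v^j)\|_1\ge C^{-1}d^{-s},
\]
by \eqref{charge} applied to $U^i$ and $U^j$. Together with \eqref{uv}, this proves \eqref{ej}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose the theorem is false. Then there is a bounded sequence $\{u_n\}$ such that $\nu_n=\|\I'(u_n)\|$ satisfies
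\begin{equation}\label{contra}
 \nu_n^{1+1/n}<\I(u_n)-c<\frac1n.
\end{equation}
In particular $\nu_n\to0$, and we pass to the subsequence given by Lemma \ref{split}. We claim that, for some $\sigma\in(0,1]$ and all large $n$,
\begin{equation}\label{goal}
 \I(u_n)-c\le C\nu_n^{1+\sigma}.
\end{equation}
Let $e_j$ be the energy of $U^j$, that is, $\I(U^j)$ in case (a) and $\I^\infty(U^j)$ in case (b).

If $l=1$, then $c=e_1$, and \eqref{goal} is Lemma \ref{one}.

If $l\ge2$, then $\I(v_n^j)\to e_j$, so \eqref{ej} gives $c=\sum_je_j$. Apply Lemma \ref{one} to each $v_n^j$, and let $\sigma$ be the smallest of the exponents. By \eqref{gj} and \eqref{ej},
\[
 \I(u_n)-c\le C(\nu_n+d_n^{-s})^{1+\sigma}-C^{-1}d_n^{-s}.
\]
Since $d_n\to\infty$, \eqref{goal} follows.

By \eqref{contra} and \eqref{goal}, $\nu_n>0$ and $1<C\nu_n^{\sigma-1/n}\to0$, which is absurd.
\end{proof}

\section{Infinitely many bound states for \eqref{KE}}

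It remains to prove Theorems \ref{thm1} and \ref{thm2}. The usual proof that $c_k\to\infty$ relies on a compact embedding. We use instead the classical device of the moment curve.

\begin{lemma}\label{levels}
Let {\rm(V1)} and {\rm(F1)--(F3)} be satisfied. Then $0<c_k<\infty$ for all $k$, and $c_k\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{charge}, $\D$ has a positive minimum on the unit sphere of any $k$-dimensional subspace of $\mathcal{C}_c^\infty(\R^N)$. On this sphere,
\[
 \I(u(\cdot/t))\le C(t^{N-2}+t^N)-t^{N+\alpha}\D(u)<0
\]
for large $t$. So $\Gamma_k\ne\emptyset$.

Put
\[
 \mathcal{U}=\{0\}\cup\{u:4\D(u)<Q(u)\},\qquad\Sigma=\{u\ne0:4\D(u)=Q(u)\}.
\]
By \eqref{kappa} and \eqref{growth}, $\mathcal{U}$ is open and contains a ball $\|u\|<\rho_0$. It is symmetric, and $\I\ge0$ on its closure. Hence, for $g\in\Gamma_k$, the set $g^{-1}(\mathcal{U})$ is a symmetric open neighbourhood of $0$ in $\R^k$ whose boundary is mapped by $g$ into $\Sigma$. On $\Sigma$ we have
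\[
 \I=\D=Q/4\ge\kappa\rho_0^2/4.
\]
Thus $c_k>0$.

Fix $b>0$. The set $\Sigma_b=\{u\in\Sigma:\I(u)\le b\}$ is bounded, and $\D$ is bounded away from zero on it. By Lions' lemma, there is $\delta_1>0$ such that every $u\in\Sigma_b$ has $L^2$-norm at least $\delta_1$ on some unit lattice cube.

Subdivide the lattice into cubes of side $1/m$, enumerated by $j\in\N$, and let $[u]_j$ be the mean of $u$ on the $j$-th cube. By Poincar\'e's inequality, we may fix $m$ so large that $\sup_j|[u]_j|\ge\delta_1/2$ on $\Sigma_b$. Define
\[
 b_j(u)=\operatorname{sgn}([u]_j)\max\{|[u]_j|-\delta_1/4,0\}.
\]
Since $\sum_j[u]_j^2\le m^N\|u\|_2^2$, there is $n=n(b)$ such that, for each $u\in\Sigma_b$, at least one and at most $n$ of the $b_j(u)$ are nonzero. The map
\[
 \Theta(u)=\sum_{j}b_j(u)\,(1,j^{-1},\dots,j^{1-n})\in\R^n
\]
is odd and Lipschitz on $\Sigma_b$. It has no zero there, by Vandermonde's determinant.

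If $g\in\Gamma_k$ and $\max\I\circ g\le b$, then $\Theta\circ g$ is an odd continuous map from $\partial g^{-1}(\mathcal{U})$ to $\R^n\setminus\{0\}$. The Borsuk--Ulam theorem gives $k\le n$. Hence $c_k\ge b$ for all $k>n$.
\end{proof}

\begin{lemma}\label{attain}
Let {\rm(V1)--(V3)} and {\rm(F1)--(F3)} be satisfied, together with {\rm(F4)} or {\rm(V4)}. Then every $c_k$ is a critical value of $\I$.
\end{lemma}

\begin{proof}
Put $c=c_k$ and $u_t(x)=u(e^{-t}x)$. We treat both cases at once by considering $\J(t,u)=\I(u_t)$ on a space $\mathcal{H}$. We take $\mathcal{H}=\{0\}\times H^1(\R^N)$ if (F4) holds, and $\mathcal{H}=\R\times H^1(\R^N)$ otherwise. A tangent vector $(\tau,z)$ at $(t,u)$ is given the length $(\tau^2+\|z_t\|^2)^{1/2}$, and $|\J'|$ denotes the dual norm.

Case i). (F4) holds. Then $|\J'(0,u)|=\|\I'(u)\|$, and
\[
 \I(u)-\frac1{2\mu}\I'(u)u\ge\frac{(\mu-1)\kappa}{2\mu}\|u\|^2.
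\]

Case ii). (V4) holds. Since $\nabla V(x)\cdot x$ is bounded, the functional
\[
 \J(t,u)=\frac{e^{(N-2)t}}2\|\nabla u\|_2^2+\frac{e^{Nt}}2\int_{\R^N}V(e^tx)u^2\dx-e^{(N+\alpha)t}\D(u)
\]
is of class $\mathcal{C}^1$. We have $|\J'(t,u)|^2=\|\I'(u_t)\|^2+\mathcal{P}(u_t)^2$, where
\[
 \mathcal{P}(u)=\frac{N-2}2\|\nabla u\|_2^2+\frac12\int_{\R^N}[NV(x)+\nabla V(x)\cdot x]u^2\dx-(N+\alpha)\D(u).
\]
As in \cite{TC}, (V4) gives
\[
 \I(u)-\frac{\mathcal{P}(u)}{N+\alpha}\ge\frac{(1-\theta)\alpha\kappa}{2(N+\alpha)}\|u\|^2.
\]

In both cases there is $M$ such that $\|u_t\|\le M$ whenever $\J(t,u)\le c+1$ and $|\J'(t,u)|\le1$. So Theorem \ref{thm3} provides $\sigma,\delta\in(0,1)$ with
\begin{equation}\label{LJ}
 \J-c\le|\J'|^{1+\sigma}\qquad\text{on }\{c<\J<c+\delta\}.
\end{equation}
At points where $|\J'|>1$, this inequality is trivial.

Suppose that $c$ is not a critical value of $\I$. By \eqref{LJ}, $\J'$ then has no zero in the closed set $\mathcal{S}=\{c\le\J\le c+\delta/2\}$. The standard pseudo-gradient construction \cite[Lemma 2.2]{Wi}, followed by a cut-off and a symmetrization, gives a locally Lipschitz vector field $Z$ on $\mathcal{H}$ which commutes with $(t,u)\mapsto(t,-u)$ and satisfies
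\[
 |Z|\le1\ \text{ and }\ \J'Z\ge0\ \text{ on }\mathcal{H},\qquad\J'Z\ge\tfrac12|\J'|\ \text{ on }\mathcal{S}.
\]
The flow of $-Z$ exists for all times, because the norms are uniformly equivalent for bounded $t$.

Consider a flow line starting in $\{\J\le c+\delta/2\}$. By \eqref{LJ}, as long as $\J>c$, the quantity $(\J-c)^{\sigma/(1+\sigma)}$ decreases at a rate of at least $\sigma/(2+2\sigma)$. So $\J\le c$ at the time $T_0=(2+2\sigma)/\sigma$. Since $\J'Z>0$ on $\{\J=c\}$, we have $\J<c$ at the time $T_0+1$.

Take $g\in\Gamma_k$ with $\max\I\circ g\le c+\delta/2$. For $\zeta\in\mathbb{D}^k$, let $(t(\zeta),u(\zeta))$ be the image of $(0,g(\zeta))$ under the flow at the time $T_0+1$. Then $t$ is even and $u$ is odd. As $\J$ does not increase along the flow, the map $\tilde g(\zeta)=u(\zeta)_{t(\zeta)}$ belongs to $\Gamma_k$. Since $\mathbb{D}^k$ is compact, $\max\I\circ\tilde g<c$. This contradicts the definition of $c_k$.
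\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
After the rescaling described in Section 1, both theorems follow from Lemmas \ref{levels} and \ref{attain}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Theorem \ref{thm1} with $N=3$, $\alpha=2$, $\ep=1$ and $F(t)=t^2/\sqrt2$. Condition (V3) holds by Remark \ref{remV} i).
\end{proof}

\end{document}
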